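\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

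\begin{document}

\title[Numerical boundary layers on curved boundaries]{Convergence of finite difference schemes\\
without consistency at the boundary:\\
Numerical boundary layers on curved boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we prove that a strongly stable dissipative approximation of a linear hyperbolic system
converges even if its numerical boundary conditions are inconsistent. The result holds in any space dimension,
for any stencil and any number of time levels, when a curved or moving boundary is replaced by a staircase on
a Cartesian grid. The limit solves a well-posed problem. Its boundary condition is selected by quasi-periodic
numerical boundary layers, and it depends both on the scheme and on the slope of the boundary. A residue
formula takes the place of decay estimates for the layers, so that no Diophantine or curvature condition is
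needed. For Dirichlet conditions, we verify the stability hypothesis for contractive schemes and for multistep
schemes built on them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Convergence of a difference scheme is normally deduced from stability and consistency. For hyperbolic boundary
value problems, the reference notion of stability is the one of {\sc Gustafsson}, {\sc Kreiss} and
{\sc Sundstr\"om} \cite{gks}, carried over to several space dimensions in \cite{michelson}. The matching
convergence theory \cite{gustafsson} starts from a given continuous problem, which the numerical boundary
conditions are required to approximate. Many conditions in common use do not meet this requirement. The
simplest one sets the solution to zero outside of the domain, whatever the direction of the waves. Two
questions then arise: does the scheme converge, and to what?

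In one space dimension, these questions go back to \cite{kreiss-lundqvist,osher}. The numerical solution
develops a boundary layer, and the end states of all possible layers make up a {\it residual boundary
condition} for the limit, see \cite{DuboisLeFloch,GisclonSerre,chainais-grenier} for nonlinear systems.
{\sc Boutin} and {\sc Coulombel} \cite{bc} constructed the layers for the transport equation with an arbitrary
stencil and arbitrarily many time levels, and used them to obtain a semigroup estimate. Stability and large
time behavior on a half-line or a half-space have progressed much since then, see for instance
\cite{jfcX,coulombel-faye,bellotti-tenna}. In all these works the boundary is aligned with the grid. A layer is
then a solution to a recurrence relation of finite order, and one finds it by counting the roots of a
polynomial.

This description breaks down when a curved boundary is replaced by a staircase. Staircases are known to
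produce spurious reflections and wrong impedances \cite{cangellaris-wright,tornberg-engquist,bilbao}, and
corrections designed to restore accuracy may be unstable \cite{ciallella}. At almost every point of a strictly
convex boundary, the normal is irrational. The layer equation then involves incommensurable shifts, its
characteristic equation has infinitely many roots, and there is no uniform rate of decay. Similar small
divisors occur in the homogenization of elliptic boundary value problems. They were handled in \cite{gvm} by
Diophantine conditions and convexity, and for general irrational normals the elliptic layers may converge
arbitrarily slowly \cite{prange}. For hyperbolic difference schemes on staircases we know of no general
convergence result without consistency.

We prove here that {\it strong stability implies convergence}, for arbitrary local numerical boundary conditions,
and we identify the limit. Thus the implication used in \cite{bc} is reversed: the layers are obtained from
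stability. The key point is a Green formula between a layer and a layer of the adjoint scheme
(Lemma \ref{lm:green}). In Fourier variables, all small divisors cancel from this formula and a single residue
remains. The rest of the argument borrows from two-scale convergence \cite{nguetseng,allaire}, from the use of
adjoint problems in the manner of {\sc Murat} and {\sc Tartar}, and from the analysis of characteristic
boundaries in \cite{bardos,rauch}. The selection of boundary conditions by vanishing viscosity, where no
arithmetic is involved, was studied in \cite{bardos-rauch}.

\subsection{Notations}

We write $X=(t,x)=(X_0,\dots,X_d) \in \RR^{1+d}$ and consider the $N \times N$ system
\begin{equation}
\label{eq:pde}
L\,u := \sum_{k=0}^d A_k(X)\,\partial_k u = F \quad \text{in } \Omega \, ,\qquad A_0=I \, .
\end{equation}
A function is called {\it smooth} if it is bounded together with all its derivatives. The domain is
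$\Omega=\{\delta>0\}$, where $\nabla\delta$ is smooth and $|\nabla\delta| \ge c$ on $\{|\delta| \le c\}$ for some
$c>0$. It may be a cylinder $\RR \times O$ or it may move with time. We let $\nu(X)$ denote the inward unit
normal, ${\rm d}S$ the surface measure, and $A_\nu := \sum_k \nu_k A_k$. The matrix $A_\nu$ is assumed to be
diagonalizable with real eigenvalues. Its spectral subspaces for the positive (incoming) and negative
(outgoing) eigenvalues are $\EE_+$ and $\EE_-$, with projectors $\Pi_\pm$. If $u$ and $Lu$ are locally square
integrable in $\overline\Omega$, we say that $u$ has {\it normal trace} $A_\nu u=\Phi \in L^2_{\rm loc}(\partial\Omega)$
if $L(\one_\Omega u)=\one_\Omega Lu+\Phi \dd S$ in the sense of distributions.

The Courant number is fixed, and we rescale time so that the time and space steps both equal $h$. The grid
points are $hj$, $j \in \ZZ^{1+d}$, and $\Omega_h:=\{j \, : \, hj \in \Omega\}$. We set
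$Q_R:=\{\ell \in \ZZ^{1+d} \, : \, |\ell|_\infty \le R\}$ and fix an integer $r \ge 1$.

A {\it pattern} is a subset $\omega$ of $\ZZ^{1+d}$. Its boundary is
$\partial\omega:=\{\ell \in \omega \, : \, \ell+Q_r \not\subset \omega\}$. The numerical boundary is
$\Gamma_h:=\partial\Omega_h$, and the pattern seen from $j$ is $\omega_j:=\Omega_h-j$. A function $c(X,\omega)$
is {\it local} if it is bounded, uniformly continuous in $X$, and depends on $\omega$ only through
$\omega \cap Q_R$ for some $R$. A {\it test function} is a local function with compact support in $X$ that
vanishes for $\omega=\emptyset$ and for $\omega=\ZZ^{1+d}$. We set $\chi_R(\omega):=0$ if $\omega \cap Q_R$ is
empty or equal to $Q_R$, and $\chi_R(\omega):=1$ otherwise. Thus
$\Gamma_h^R:=\{j \, : \, \chi_R(\omega_j)=1\}$ is a strip of about $R$ cells on each side of $\partial\Omega$.

The unknown $u_j$ takes values in $\CC^M$, $M \ge N$, and the scheme reads
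\begin{equation}
\label{eq:scheme}
\begin{cases}
\displaystyle \sum_{\ell \in Q_r} \big( a_\ell(hj)+b_\ell(hj,\omega_j) \big)\, u_{j+\ell} = h\,F_j+G_j \, ,& j \in \Omega_h \, ,\\
u_j=0 \, ,& j \notin \Omega_h \, .
\end{cases}
\end{equation}
The source $F$ is supported in $\Omega_h$ and $G$ in $\Gamma_h$. The matrices $a_\ell$ are smooth. The matrices
$b_\ell$ are local and vanish unless both $0$ and $\ell$ belong to $\partial\omega$. Up to enlarging $r$, this
covers every linear rule by which the equations near the boundary are modified according to the local shape of
the staircase. The Dirichlet condition is $b_\ell=0$. The scheme may be explicit or implicit, with any number of
time levels. Ordinary difference schemes have $M=N$. The case $M>N$ leaves room for auxiliary unknowns, such as
the nonconserved moments of a lattice Boltzmann scheme. We identify $\CC^N$ with the span of the first $N$
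coordinates and let $\mathsf{p}$ denote the projection onto it. Sequences are identified with step functions,
and
$$
\|u\|_h^2 := h^{d+1} \sum_j |u_j|^2 \, ,\qquad |u|_J^2 := h^d \sum_{j \in J} |u_j|^2 \, ,\qquad
\calA(X,\theta):=\sum_{\ell} a_\ell(X)\, \ee^{i \ell \cdot \theta} \, .
$$

Our first two assumptions only concern the interior scheme.

\begin{assumption}[Interior consistency]
\label{as:consistency}
There holds $\sum_\ell a_\ell=\diag(0,D)$, where $D(X)$ is an invertible matrix of size $M-N$. The upper left
$N \times N$ block of $\sum_\ell \ell_k\, a_\ell$ equals $A_k$ for $k=0,\dots,d$.
\end{assumption}

\begin{assumption}[Dissipation]
\label{as:dissipation}
There exist an integer $m \ge 1$, a constant $c>0$, and matrix trigonometric polynomials $K(X,\theta)$,
$K'(X,\theta)$ with smooth coefficients such that
$$
\Re\,(K \calA) \ge c\,|\theta|^{2m} \, ,\qquad \Re\,(K' \calA^*) \ge c\,|\theta|^{2m} \, ,\qquad
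X \in \RR^{1+d} \, ,\ \theta \in [-\pi,\pi]^{1+d} \, .
$$
\end{assumption}

For constant coefficients, this only says that $\calA(\theta)$ is invertible for $\theta \neq 0$: take
$K=\calA^*$, $K'=\calA$ and use the {\L}ojasiewicz inequality. It is the space-time version of the condition
introduced in \cite{bc}. The value of $m$ will matter only if the boundary is characteristic.

The next assumption is the estimate of \cite{gks}, written on the domain $\Omega_h$. It is our only hypothesis
on the numerical boundary conditions.

\begin{assumption}[Strong stability]
\label{as:stability}
There exist $C,\gamma_0>0$ with the following property. Let $\gamma_0 \le \gamma \le 1/h$, and let
$\ee^{-\gamma t}F$, $\ee^{-\gamma t}G$ belong to $\ell^2$. Then \eqref{eq:scheme} has a unique solution with
$\ee^{-\gamma t}u \in \ell^2$, and
\begin{equation}
\label{eq:gks}
\gamma\, \|\ee^{-\gamma t}u\|_h^2+|\ee^{-\gamma t}u|_{\Gamma_h}^2 \le
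C \Big( \gamma^{-1} \|\ee^{-\gamma t}F\|_h^2+|\ee^{-\gamma t}G|_{\Gamma_h}^2 \Big) \, .
\end{equation}
\end{assumption}

A unit vector $\nu$ is {\it rational} if the group $\ZZ^{1+d} \cdot \nu$ equals $p\,\ZZ$ for some $p>0$. Otherwise
this group is dense in $\RR$, and $\nu$ is {\it irrational}.

\begin{assumption}[Geometry]
\label{as:geometry}
For almost every $X \in \partial\Omega$, either $\nu(X)$ is irrational or $\partial\Omega$ is flat near $X$.
\end{assumption}

This holds for every convex domain and for every domain with real analytic boundary. It cannot be removed, see
Subsection \ref{sub:counter}. Our last assumption is automatic when $A_\nu$ is invertible on $\partial\Omega$.

\begin{assumption}[Characteristic boundaries]
\label{as:char}
One of the following two conditions holds.
\begin{enumerate}
\item[{\rm (a)}] The rank $\varrho$ of $A_\nu$ is locally constant on $\partial\Omega$, and at each point
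\begin{equation}
\label{eq:det}
\det \calA(X,\xi\nu)=O\big(\xi^{\varrho+2m(N-\varrho)}\big) \quad \text{as } \xi \to 0 \, .
\end{equation}
\item[{\rm (b)}] The domain is $\RR \times O$ with $O$ bounded, $M=N$, the $a_\ell$ are constant, and
$\calA((0,\theta'))=i\sum_{k \ge 1} \theta_k A_k+O(|\theta'|^{2m})$. Moreover there are invertible matrices
$H_1,H_2$, vectors ${\bf a}_1,\dots,{\bf a}_q \in \RR^d$ and a (possibly absent) elliptic first order operator
$L_{\rm e}$ on $\RR^d$ such that
$$
H_1 \Big( \sum_{k \ge 1} A_k \partial_k \Big) H_2=\diag\big({\bf a}_1 \cdot \nabla,\dots,{\bf a}_q \cdot \nabla,L_{\rm e}\big) \, .
$$
\end{enumerate}
\end{assumption}

Condition \eqref{eq:det} always holds if $\varrho=N$ or if $m=1$. It also holds if
$\calA(X,\xi\nu)\,e=O(\xi^{2m})$ for all $e \in \ker A_\nu$, hence in case (b). The rank is constant for
acoustics, elasticity and Maxwell's equations in any fixed domain. Case (b) allows the rank to change. Its
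last requirement holds for the transport equation in any dimension. It also holds for generic systems when
$d=2$, since it is enough that $A_1$ be invertible and that the real eigenvalues of $A_1^{-1}A_2$ be
semisimple, possibly after a rotation. This includes the two-dimensional Euler equations linearized about any
nonzero uniform flow that is not sonic.

\subsection{Main result}

For $X \in \partial\Omega$ and $y \in \RR$, the pattern seen from a point at distance $y$ of the tangent
hyperplane is
$$
\omega(X,y):=\{\ell \, : \, y+\ell \cdot \nu(X)>0\} \, ,
$$
and we write $c^\flat(X,y):=c(X,\omega(X,y))$ for any local function $c$. Proposition \ref{prop:BL} below
constructs, from a one-dimensional layer equation, a {\it reflection matrix} $S(X):\EE_- \to \EE_+$ and a linear
map $\Lambda(X)$ from functions of $y$ to $\EE_+$. They depend only on $\nu(X)$ and on the coefficients of the
scheme at $X$. The matrix $S\,\Pi_-$ is continuous wherever the rank of $A_\nu$ is locally constant, even at
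rational normals. The {\it residual problem} is
\begin{equation}
\label{eq:residual}
L\,u=\mathsf{p}F \quad \text{in } \Omega \, ,\qquad
\Pi_+u=S\,\Pi_-u+\Lambda\, G^\flat \quad \text{on } \partial\Omega \, .
\end{equation}
We set $L^2_\gamma:=\ee^{\gamma t}L^2$. By a solution to \eqref{eq:residual}, we mean a function
$u \in L^2_\gamma(\Omega;\CC^N)$ whose normal trace belongs to $L^2_\gamma(\partial\Omega)$ and takes values in
the range of $A_\nu$. This gives a meaning to $\Pi_\pm u$. In case (b), we also require
\begin{equation}
\label{eq:weighted}
|{\bf a}_i \cdot \nu|^{-1/2}\,(H_1A_\nu u)_i \in L^2_\gamma(\partial\Omega) \, ,\quad i=1,\dots,q \, ,
\end{equation}
with the convention $0/0=0$. Our main result is the following.

\begin{theorem}[Strong stability implies convergence]
\label{thm:main}
Let Assumptions \ref{as:consistency} to \ref{as:char} be satisfied, and let $\gamma \ge \gamma_0$. Let $F^h \to F$
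in $L^2_\gamma$ and let $G^h_j=G(hj,\omega_j)$, where $G$ is a test function that vanishes unless
$0 \in \partial\omega$. Let $u^h$ denote the solution to \eqref{eq:scheme} with these data.
\begin{enumerate}
\item[{\rm (i)}] The problem \eqref{eq:residual} has a unique solution $u$. With $C$ independent of $\gamma$ and
of the data,
\begin{equation}
\label{eq:kreiss}
\gamma\,\|u\|^2_{L^2_\gamma(\Omega)}+\|A_\nu u\|^2_{L^2_\gamma(\partial\Omega)} \le
C \Big( \gamma^{-1}\|F\|^2_{L^2_\gamma(\Omega)}+\|G^\flat\|^2_{L^2_\gamma(\partial\Omega \times \RR)} \Big) \, .
\end{equation}
\item[{\rm (ii)}] As $h \to 0$, $u^h$ converges to $u$ strongly in $L^2_\gamma$.
\item[{\rm (iii)}] Let $U(X,\cdot)$ be the boundary layer profile that Proposition \ref{prop:BL} associates with
$\Pi_-u(X)$ and $G^\flat(X,\cdot)$. For every $R \ge r$ and every test function $\Psi$,
$$
\big| \ee^{-\gamma t}\big(u^h_j-\Psi(hj,\omega_j)\big) \big|_{\Gamma_h^R} \longrightarrow
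\big\| \chi_R^\flat\,(U-\Psi^\flat) \big\|_{L^2_\gamma(\partial\Omega \times \RR)} \, .
$$
\end{enumerate}
\end{theorem}

The proof shows that the limit in (iii) can be made arbitrarily small by the choice of $\Psi$. This is the form
taken here by the two-scale expansion of \cite{bc}. The problem \eqref{eq:residual} always has the right number
of boundary conditions. For a scalar equation, $S=0$, and every strongly stable homogeneous boundary condition
yields the solution with zero inflow. For systems, $S$ need not be the matrix one would expect, see Subsection
\ref{sub:acoustics}.

Theorem \ref{thm:main} is linear and gives no rate of convergence. We do not give an algebraic criterion for
Assumption \ref{as:stability} on curved domains, but we prove it for a large class of schemes in Proposition
\ref{prop:dirichlet}.

The layers are constructed in Section \ref{sect2}, and Section \ref{sect3} contains the proof of Theorem
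\ref{thm:main}. Section \ref{sect4} gives applications and a counterexample. In Sections \ref{sect2} and
\ref{sect3}, all five assumptions are in force.

\section{Numerical boundary layers}
\label{sect2}

\subsection{Formal derivation of the profile equations}

Near a point $X \in \partial\Omega$, one expects $u_j$ to depend at leading order on the distance from $hj$ to the
boundary, measured in cells. This suggests introducing the operators
$$
P\,U(y):=\sum_\ell a_\ell(X)\,U(y+\ell \cdot \nu) \, ,\qquad
B\,U(y):=\sum_\ell b_\ell^\flat(X,y)\,U(y+\ell \cdot \nu) \, .
$$
We have $0 \in \partial\omega(X,y)$ if and only if $0<y \le y_*:=r\,|\nu|_1$. Hence $BU$ is supported in
$(0,y_*]$ and only involves the values of $U$ on that interval.

If $\ZZ^{1+d} \cdot \nu=p\,\ZZ$, a function of $y$ is called {\it admissible} when it is constant on each interval
$(kp,(k+1)p]$. If $\nu$ is irrational, every function is admissible. Functions of the form $c^\flat(X,\cdot)$ are
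admissible, and $P$, $B$ preserve admissibility. We write $\Delta_sU:=U(\cdot+s)-U$.

\begin{definition}
\label{def:BL}
Let $G \in L^2(0,\infty)$ be admissible with bounded support. A \emph{profile with source $G$} is an admissible
function $U \in L^2_{\rm loc}(\RR;\CC^M)$ such that
\begin{enumerate}
\item[{\it (i)}] $U=0$ for $y \le 0$,
\item[{\it (ii)}] $(P+B)\,U=G$ for $y>0$,
\item[{\it (iii)}] $\calE(U):=\sum_{k=0}^d \|\Delta_{\nu_k}^mU\|^2_{L^2(\RR)}<\infty$.
\end{enumerate}
The function $PU$ then has compact support, and the \emph{flux} of $U$ is $\Phi(U):=\mathsf{p}\int_\RR PU \dd y$.
\emph{Adjoint profiles} $V$ and their fluxes $\Phi_*(V)$ are defined in the same way from the $L^2$ adjoints
$P^*$, $B^*$.
\end{definition}

If $U$ tends to a limit $u \in \CC^N$ at $+\infty$, then Assumption \ref{as:consistency} gives $\Phi(U)=A_\nu u$,
and similarly $\Phi_*(V)=-A_\nu^*v$. The flux is therefore a substitute for the end state of the layer. We never
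need to know whether $U$ has a limit.

Some $k$ satisfies $|\nu_k| \ge (d+1)^{-1/2}$. Summing differences of step $|\nu_k|$ from the half-line where $U$
vanishes, and repeating this $m$ times, we get for any function that satisfies {\it (i)} and {\it (iii)}:
\begin{equation}
\label{eq:poincare1}
\|U\|_{L^2(0,R)} \le C\,R^m\,\calE(U)^{1/2} \, ,\qquad R \ge 1 \, .
\end{equation}
In particular, profiles are tempered distributions.

\subsection{A preliminary result}

The following lemma says that, on average, the staircase shows the same patterns as its tangent hyperplanes.

\begin{lemma}
\label{lm:patterns}
For every test function $\Psi$,
$$
\lim_{h \to 0}\, h^d \sum_j \Psi(hj,\omega_j)=\int_{\partial\Omega}\int_\RR \Psi^\flat(X,y) \dd y \dd S(X) \, .
$$
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be the set of patterns other than $\emptyset$ and $\ZZ^{1+d}$, with the product topology. It is
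the union of the compact open sets $\{\chi_R=1\}$. Consider the measures
$\mu_h:=h^d\sum_j \delta_{(hj,\omega_j)}$ on $\RR^{1+d} \times \mathcal{X}$. If $j \in \Gamma_h^R$, then $hj$ is
within distance $CRh$ of $\partial\Omega$. Hence $\mu_h(\mathcal{B} \times \{\chi_R=1\}) \le C_R\,\rho^d$ for every
ball $\mathcal{B}$ of radius $\rho \in [h,1]$. The family $(\mu_h)$ is thus relatively compact for vague convergence,
and any limit point disintegrates as $\mu=\int_{\partial\Omega}\mu_X \dd S(X)$, with Radon measures $\mu_X$ on
$\mathcal{X}$. Since $\omega_{j+\ell}=\omega_j-\ell$, almost every $\mu_X$ is invariant under translations of
patterns. We claim that, for almost every $X$, $\mu_X$ is a multiple $c(X)$ of the image of ${\rm d}y$ by
$\omega(X,\cdot)$.

If $(X,\omega)$ is in the support of $\mu$, it is a limit of points $(hj,\omega_j)$. A Taylor expansion of the
defining function of $\Omega$ then shows that $\ell \in \omega$ and $\ell' \cdot \nu>\ell \cdot \nu$ imply
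$\ell' \in \omega$. Consequently $y(\omega):=-\inf_{\ell \in \omega}\ell \cdot \nu$ is finite, and
$$
\{\ell \, : \, y(\omega)+\ell \cdot \nu>0\} \subset \omega \subset \{\ell \, : \, y(\omega)+\ell \cdot \nu \ge 0\} \, ,\qquad
y(\omega-\ell)=y(\omega)+\ell \cdot \nu \, .
$$
\begin{itemize}
\item Suppose that $\nu(X)$ is irrational. The image of $\mu_X$ by $y(\cdot)$ is a Radon measure on $\RR$ that is
invariant under a dense group of translations, so it is a multiple of ${\rm d}y$. It does not charge the countable
set $\ZZ^{1+d} \cdot \nu$, outside of which $\omega=\omega(X,y(\omega))$. The claim follows.

\item Suppose that $\nu(X)$ is rational and that $\partial\Omega$ is flat near $X$. Then $\mu_X$ is carried by the
patterns $\omega(X,y)$. These form a single orbit under translations, and the claim follows from invariance.
\end{itemize}
It remains to compute $c$. Take $\Psi=\varphi(X)\,(\one_{e_k \in \omega}-\one_{0 \in \omega})$ with
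$\varphi \in C_c^\infty$, so that $\int \Psi^\flat \dd y=\varphi\,\nu_k$. We have
$$
h^d\sum_j \Psi(hj,\omega_j)=h^d\sum_{j \in \Omega_h}\big(\varphi(hj-he_k)-\varphi(hj)\big) \longrightarrow
-\int_\Omega \partial_k\varphi=\int_{\partial\Omega}\varphi\,\nu_k \dd S \, .
$$
Hence $c=1$ almost everywhere, which identifies $\mu$.
\end{proof}

\subsection{The Green formula for profiles}

We fix $X \in \partial\Omega$. Brackets denote the Hermitian product $\langle a,b \rangle=b^*a$, or its integral in
$y$.

\begin{lemma}
\label{lm:green}
Let $U$ be a profile with source $G$, and $V$ an adjoint profile with source $G'$. Then there exist
$u,v \in \CC^N$ such that $\Phi(U)=A_\nu u$ and $\Phi_*(V)=-A_\nu^*v$. For any such $u,v$,
\begin{equation}
\label{eq:green}
\langle G,V \rangle-\langle U,G' \rangle=\langle A_\nu u,v \rangle \, .
\end{equation}
\end{lemma}

\begin{proof}
The functions $g:=PU$ and $g':=P^*V$ are square integrable with compact support. The function
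$$
c(s):=\langle g(\cdot+s),V \rangle-\langle U(\cdot+s),g' \rangle
$$
is continuous, and it has polynomial growth by \eqref{eq:poincare1}. Since $U,V$ vanish for $y \le 0$ and
$\langle BU,V \rangle=\langle U,B^*V \rangle$, the left hand side of \eqref{eq:green} is $c(0)$. We are going to show
that $c$ is constant.

\smallskip
{\it The Fourier transform of $c$.} For a function $W$ of $y$, we set
$\widehat W(\xi):=\int \ee^{-iy\xi}\,W \dd y$ and $\widetilde W(\xi):=\int \ee^{iy\xi}\,W^* \dd y$. We also write
$P(\xi):=\calA(X,\xi\nu)$. The functions $\widehat g$, $\widetilde{g'}$ are entire, $\widehat U$ is holomorphic for
$\Im\xi<0$, $\widetilde V$ is holomorphic for $\Im\xi>0$, and
$$
P(\xi)\,\widehat U=\widehat g \, ,\qquad \widetilde V\,P(\xi)=\widetilde{g'} \, .
$$
Since $\det P \not\equiv 0$, these relations extend $\widehat U$ and $\widetilde V$ meromorphically to $\CC$. The two
terms of $c$ are supported in opposite half-lines. Their Fourier-Laplace transforms are $\widetilde V\,\widehat g$
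and $\widetilde{g'}\,\widehat U$, and both equal the {\it same} meromorphic function
$\mathcal{M}:=\widetilde V P\,\widehat U$. Therefore, in the sense of distributions on $\RR$,
\begin{equation}
\label{eq:jump}
\widehat c=\mathcal{M}(\xi+i0)-\mathcal{M}(\xi-i0) \, .
\end{equation}
Only the real poles of $\mathcal{M}$ contribute, however close to the real axis the other ones may be. By
Assumption \ref{as:dissipation}, a real pole $\xi_0$ satisfies $\xi_0\nu \in 2\pi\ZZ^{1+d}$, and then
$P(\xi_0+\xi)=P(\xi)$. By {\it (iii)} in Definition \ref{def:BL}, $(\ee^{i\xi\nu_k}-1)^m\,\widehat U$ is square
integrable on the real axis. Hence $\widehat U$, and similarly $\widetilde V$, has a pole of order at most $m$ at
$\xi_0$.

\smallskip
{\it The structure of $P$ near $0$.} We split $\CC^M$ into two blocks. The block with index $0$ is $\ker A_\nu$.
The block with index $1$ consists of the range of $A_\nu$, on which $A_\nu$ acts as an invertible matrix $A'$, and
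of the last $M-N$ coordinates. Assumption \ref{as:consistency} gives
$$
P_{11}=\begin{pmatrix} i\xi A'+O(\xi^2) & O(\xi) \\ O(\xi) & D+O(\xi) \end{pmatrix} ,\qquad
P_{01}=\big( O(\xi^2) \ \ O(\xi) \big) \, ,\qquad
P_{10}=\begin{pmatrix} O(\xi^2) \\ O(\xi) \end{pmatrix} .
$$
Thus $\det P_{11}$ vanishes exactly to order $\varrho$, and
$$
P_{11}^{-1}=(i\xi)^{-1}\diag(A'^{-1},0)+O(1) \, ,\qquad P_{01}P_{11}^{-1}=O(\xi) \, ,\qquad P_{11}^{-1}P_{10}=O(\xi) \, .
$$
Let $Y:=P_{00}-P_{01}P_{11}^{-1}P_{10}$. Its inverse is a block of $P^{-1}$, so by Assumption \ref{as:dissipation}
its $N-\varrho$ singular values are at least $c\,|\xi|^{2m}$ for small real $\xi$. Their product is
$O(\xi^{2m(N-\varrho)})$ by \eqref{eq:det}. It follows that $Y=O(\xi^{2m})$.

\smallskip
{\it The residues.} Block elimination yields
$$
\widehat g_0=P_{01}P_{11}^{-1}\,\widehat g_1+Y\,\widehat U_0 \, ,\qquad
\mathcal{M}=\widetilde{g'}_1\,P_{11}^{-1}\,\widehat g_1+\widetilde V_0\,Y\,\widehat U_0 \, .
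$$
The first relation gives $\widehat g_0(0)=0$, that is, $\Phi(U)$ belongs to the range of $A_\nu$. The argument for
$\Phi_*(V)$ is the same. In the second relation, the last term is holomorphic at every $\xi_0$ as above, and the
other term has at most a simple pole. If $\xi_0 \neq 0$, then $\nu$ is rational and $p\,\xi_0 \in 2\pi\ZZ$. As $g$
is admissible, $\widehat g(\xi_0)=0$ and there is no pole. At $\xi_0=0$, the residue is
$i\,\langle A_\nu u,v \rangle$. Since $(\xi+i0)^{-1}-(\xi-i0)^{-1}=-2i\pi\,\delta_0$, formula \eqref{eq:jump} reads
$\widehat c=2\pi\,\langle A_\nu u,v \rangle\,\delta_0$. Hence $c \equiv \langle A_\nu u,v \rangle$.
\end{proof}

When the rank of $A_\nu$ varies, we also need a quantitative bound on the flux.

\begin{lemma}
\label{lm:flux}
In case {\rm (b)}, profiles and adjoint profiles whose sources are supported in $[0,R_0]$ satisfy
$$
|(H_1\Phi(U))_i|^2 \le C\,|{\bf a}_i \cdot \nu|\,\calE(U) \, ,\qquad
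|(H_2^*\Phi_*(V))_i|^2 \le C\,|{\bf a}_i \cdot \nu|\,\calE(V) \, ,\qquad i=1,\dots,q \, ,
$$
where $C$ may depend on $R_0$ but not on $X$.
\end{lemma}

\begin{proof}
Let $\zeta \in C_c^\infty(\RR)$ equal $1$ on $[-1,1]$, and set $\zeta_R:=\zeta(\cdot/R)$ for $R \ge R_0+y_*$. Then
$\Phi(U)=\int \sum_\ell \zeta_R(y-\ell \cdot \nu)\,a_\ell\,U(y) \dd y$. By the expansion of $\calA$ in (b), we have
$\sum_\ell \zeta_R(y-\ell \cdot \nu)\,a_\ell=-\zeta_R'(y)\,A_\nu+O(R^{-2m})$, and this function vanishes for
$|y| \ge CR$. The $i$-th row of $H_1A_\nu$ is $O(|{\bf a}_i \cdot \nu|)$. Using \eqref{eq:poincare1}, we get
$$
|(H_1\Phi(U))_i| \le C\,\big( |{\bf a}_i \cdot \nu|\,R^{m-1/2}+R^{1/2-m} \big)\,\calE(U)^{1/2} \, .
$$
We choose $R^{2m-1}$ equal to a large fixed multiple of $1/|{\bf a}_i \cdot \nu|$, or let $R \to \infty$ if
${\bf a}_i \cdot \nu=0$. The proof for $V$ is identical.
\end{proof}

\subsection{The residual boundary condition}

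The next result plays the role of the root count in \cite{bc}.

\begin{proposition}
\label{prop:BL}
Let $X \in \partial\Omega$, let $u_- \in \EE_-$, and let $G \in L^2$ be admissible and supported in $(0,y_*]$.
There exists a unique profile $U$ with source $G$ such that $\Phi(U)-A_\nu u_- \in \EE_+$. We may thus define linear
maps $S(X)$, $\Lambda(X)$ with values in $\EE_+$ by
$$
\Phi(U)=A_\nu\,\big( u_-+S(X)\,u_-+\Lambda(X)\,G \big) \, .
$$
The matrix $S\,\Pi_-$ is continuous on every open subset of $\partial\Omega$ where $A_\nu$ has constant rank.
\end{proposition}

\begin{proof}
{\it The damped problem.} Fix $\sigma \in (0,1]$. Let $T_{h,\sigma}$ be the operator on $\ell^2(\Omega_h)$ obtained
from the left hand side of \eqref{eq:scheme} by multiplying $a_\ell,b_\ell$ by $\ee^{\sigma\ell_0}$. Let
$w(\omega):=1$ if $0 \in \partial\omega$ and $w(\omega):=\sigma$ otherwise. Assumption \ref{as:stability} with
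$\gamma=\sigma/h$ says that $w^{1/2}\,T_{h,\sigma}^{-1}\,w^{1/2}$ is bounded, uniformly in $\sigma$ and in small $h$.
So is its adjoint. In other words,
$$
\|w^{1/2}u\|_{\ell^2} \le C\,\|w^{-1/2}\,T_{h,\sigma}u\|_{\ell^2} \, ,
$$
and likewise for $T_{h,\sigma}^*$. We apply this to $u_j=\varphi(hj)\,\psi(\omega_j)$, where $\varphi \in C_c^\infty$ is
scalar and $\psi$ is local and vanishes if $0 \notin \omega$ or $\omega=\ZZ^{1+d}$. We square, multiply by $h^d$ and use
Lemma \ref{lm:patterns}. Let $P_\sigma,B_\sigma$ denote $P,B$ with the factors $\ee^{\sigma\ell_0}$ inserted. We obtain
\begin{equation}
\label{eq:tangent}
\int_0^\infty w^\flat\,|W|^2 \dd y \le C\int_0^\infty (w^\flat)^{-1}\,|(P_\sigma+B_\sigma)W|^2 \dd y \, ,\qquad W=\psi^\flat(X,\cdot) \, ,
\end{equation}
integrated against $|\varphi|^2 \dd S$. Both sides of \eqref{eq:tangent} are integrals of step functions whose values and
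breakpoints are continuous in $X$. Hence \eqref{eq:tangent} holds at every $X$.

The functions $\psi^\flat(X,\cdot)$ include the indicator functions of all bounded intervals of $(0,\infty)$ with end
points in $\ZZ^{1+d} \cdot \nu$, times any vector. They are therefore dense among admissible functions of
$L^2(0,\infty)$. On that space, $\one_{y>0}(P_\sigma+B_\sigma)$ and its adjoint both satisfy \eqref{eq:tangent}, so they
are invertible. We obtain an admissible $W_\sigma \in L^2(0,\infty)$ such that
$$
(P_\sigma+B_\sigma)W_\sigma=G \ \text{ for } y>0 \, ,\qquad
\sigma\,\|W_\sigma\|_{L^2}^2+\|W_\sigma\|^2_{L^2(0,y_*)} \le C\,\|G\|^2_{L^2} \, .
$$

\smallskip
{\it The limit $\sigma \to 0$.} The function $g_\sigma:=P_\sigma W_\sigma$ is supported in $[-y_*,y_*]$, and
$\|g_\sigma\|_{L^2} \le C\,\|G\|_{L^2}$. Since $P-P_\sigma=O(\sigma)$, Assumption \ref{as:dissipation} and Plancherel's
theorem give
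$$
\calE(W_\sigma) \le C\,\|g_\sigma\|_{L^2}\,\|W_\sigma\|_{L^2(0,C)}+C\,\sigma\,\|W_\sigma\|_{L^2}^2 \, .
$$
By \eqref{eq:poincare1}, $\calE(W_\sigma) \le C\,\|G\|_{L^2}^2$. Along a subsequence, $W_\sigma$ converges weakly in
$L^2_{\rm loc}$ to a profile $W$ with source $G$, and $g_\sigma$ converges weakly to $PW$. For $\Im\zeta<0$, Assumption
\ref{as:consistency} gives
$$
\sigma\,\widehat{W_\sigma}(\sigma\zeta)=\sigma\,\calA\big(X,\sigma(\zeta\nu-ie_0)\big)^{-1}\,\widehat{g_\sigma}(\sigma\zeta)
\longrightarrow (I+i\zeta A_\nu)^{-1}\,\Phi(W) \, ,
$$
locally uniformly away from the points $i/a$, where $a$ is a negative eigenvalue of $A_\nu$. The left hand side is
holomorphic in the whole lower half-plane. Integrating on small circles around these points, we get $\Pi_-\Phi(W)=0$.
Since $\Phi(W)$ is in the range of $A_\nu$, it belongs to $\EE_+$.

This proves existence for $u_-=0$. In general we take $U=u_-\one_{y>0}+W$, where $W$ corresponds to the source
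$G-\one_{y>0}(P+B)(u_-\one_{y>0})$, which is supported in $(0,y_*]$. Uniformly in $X$, we have
\begin{equation}
\label{eq:energyU}
\calE(U) \le C\,\big( |u_-|^2+\|G\|_{L^2}^2 \big) \, .
\end{equation}
Let $\EE_\pm^*$ be the spectral subspaces of $A_\nu^*$. For the adjoint problem, the limit matrix is
$I-i\zeta A_\nu^*$. So for any $v_+ \in \EE_+^*$ and any admissible source supported in $(0,y_*]$, there is an adjoint
profile with flux $-A_\nu^*(v_++v_-)$ for some $v_- \in \EE_-^*$.

\smallskip
{\it Uniqueness.} Let $U$ have source $0$ and flux $A_\nu u_+$, $u_+ \in \EE_+$. We apply \eqref{eq:green} to adjoint
profiles with source $0$. This gives $0=\langle A_\nu u_+,v_++v_- \rangle=\langle A_\nu u_+,v_+ \rangle$ for all
$v_+ \in \EE_+^*$, hence $u_+=0$. We then apply \eqref{eq:green} to an adjoint profile with source $U\one_{(0,y_*]}$, and
find that $U$ vanishes on $(0,y_*]$. Thus $BU=0$ and $PU=0$ on $\RR$. It follows that $\widehat U=0$, and $U=0$.

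\smallskip
{\it Continuity.} Let $X_n \to X$ in an open set where the rank is constant, so that $\Pi_\pm$ are continuous. Fix
$u \in \CC^N$ and let $U_n$ be the profile at $X_n$ with data $(\Pi_-(X_n)u,0)$. By \eqref{eq:energyU} and
\eqref{eq:poincare1}, a subsequence converges weakly in $L^2_{\rm loc}$. Translations are strongly continuous, and
$b_\ell^\flat(X_n,y) \to b_\ell^\flat(X,y)$ for almost every $y$. So the limit satisfies {\it (i)--(iii)} of Definition
\ref{def:BL} at $X$, and its flux is the limit of $\Phi(U_n)$. If $\nu(X)$ is rational, we replace it by its averages over
the intervals $(kp,(k+1)p]$. This operation commutes with $P$ and $B$, preserves the flux and does not increase $\calE$.
We get a profile at $X$ with data $(\Pi_-(X)u,0)$. By uniqueness, $S\,\Pi_-(X_n)u \to S\,\Pi_-(X)u$.
\end{proof}

By Lemma \ref{lm:green} and Proposition \ref{prop:BL}, the boundary condition in \eqref{eq:residual} says exactly that
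$A_\nu u(X)$ is the flux of a profile with source $G^\flat(X,\cdot)$. Let us also observe that any continuous compactly
supported $g$ with $g(X) \in \EE_+$ on $\partial\Omega$ equals $\Lambda G^\flat$ for
$G:=\one_{0 \in \omega}\sum_{\ell \in \omega}(a_\ell+b_\ell)\,g$, the profile being $g\,\one_{y>0}$. Hence
\eqref{eq:kreiss} is the usual strong well-posedness estimate for the condition $\Pi_+u-S\,\Pi_-u=g$.

\section{Proof of the main result}
\label{sect3}

We fix $\gamma \ge \gamma_0$ and multiply the unknown and the data by $\ee^{-\gamma t}$, keeping the same names. The weights
disappear, $L$ becomes $L_\gamma:=L+\gamma$, and the scheme becomes
$$
T_hu:=\one_{\Omega_h}P_hu+B_hu=h\,F+G \, .
$$
The coefficients of $P_h$ have the form $a_\ell+h\,c_\ell+O(h^2)$ with smooth $c_\ell$. Those of $B_h$ are local and
converge uniformly to $b_\ell$. The adjoint $T_h^*$ has the same form, with limit coefficients $a_{-\ell}^*$ and
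$b_{-\ell}(X,\omega-\ell)^*$. Its symbol is $\calA^*$, it is consistent with $L_\gamma^*$, and its profiles are the adjoint
profiles. By duality, it satisfies the same estimate \eqref{eq:gks} as $T_h$. The results of the next two subsections
therefore hold for both $T_h$ and $T_h^*$.

\subsection{Estimates near the boundary}

We set $(D_ku)_j:=u_{j+e_k}-u_j$ and $\calE_h(u):=h^d\sum_k \|D_k^mu\|_{\ell^2}^2$. If $u$ is supported in $\Omega_h$ and
$h$ is small enough, depending on $R$, then
\begin{equation}
\label{eq:poincare2}
|u|_{\Gamma_h^R}^2 \le C_R\,\calE_h(u) \, .
\end{equation}
Indeed, for $j \in \Gamma_h^R$, choose $k$ with $|\nu_k| \ge (d+1)^{-1/2}$ at a boundary point closest to $hj$. Moving from
$j$ along $\pm e_k$, one meets $m$ consecutive points outside of $\Omega_h$ after a number of steps that is bounded in terms
of $R$. So $u_j$ is a linear combination, with bounded coefficients, of the values of $D_k^mu$ on that segment.

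\begin{lemma}
\label{lm:energy}
Let $R \ge r$. If $h$ is small and $T_hu=hF+G$ with $G$ supported in $\Gamma_h^R \cap \Omega_h$, then
$$
\|u\|_h^2+\calE_h(u) \le C_{R,\gamma}\,\big( \|F\|_h^2+|G|^2_{\Gamma_h^R} \big) \, .
$$
\end{lemma}

\begin{proof}
We use the inequality of {\sc Lax} and {\sc Nirenberg} \cite{lax-nirenberg}: if
$(\mathcal{Q}u)_j=\sum_\ell q_\ell(hj)\,u_{j+\ell}$ has finitely many smooth coefficients and a symbol with nonnegative real
part, then $\Re\,\langle \mathcal{Q}u,u \rangle_{\ell^2} \ge -C\,h\,\|u\|^2_{\ell^2}$. Let us recall a proof. Take
$\zeta \in C_c^\infty$ real and even with $\int\zeta^2=1$, and set $\zeta_Y(j):=h^{-(d+1)/4}\,\zeta((hj-Y)/\sqrt h)$. If
$\mathcal{Q}_Y$ has its coefficients frozen at $Y$, then $\int \langle \mathcal{Q}_Y(\zeta_Yu),\zeta_Yu \rangle_{\ell^2} \dd Y$
has nonnegative real part. This is the quadratic form of the operator with coefficients
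$$
\int q_\ell(hj-\sqrt h\,Z)\,\zeta(Z)\,\zeta(Z+\sqrt h\,\ell) \dd Z=q_\ell(hj)+O(h) \, ,
$$
whence the inequality.

We now set $g:=P_hu-hF$ on $\ZZ^{1+d}$. It equals $G-B_hu$ in $\Omega_h$, and outside of $\Omega_h$ it only involves the values
of $u$ on $\Gamma_h$. Thus $g$ is supported in $\Gamma_h^R$, and
$|g|_{\Gamma_h^R} \le C\,(|G|_{\Gamma_h^R}+|u|_{\Gamma_h})$. We apply the above inequality to the symbol
$K\calA-c'\sum_k|\ee^{i\theta_k}-1|^{2m}$, with $c'>0$ small. For some $R'$, we get
$$
\calE_h(u) \le C\,\big( \|F\|_h\,\|u\|_h+|g|_{\Gamma_h^R}\,|u|_{\Gamma_h^{R'}}+\|u\|_h^2 \big) \, .
$$
With \eqref{eq:poincare2}, this gives
\begin{equation}
\label{eq:energyh}
\calE_h(u) \le C\,\big( \|F\|_h^2+|G|_{\Gamma_h^R}^2+\|u\|_h^2+|u|_{\Gamma_h}^2 \big) \, .
\end{equation}
If $G$ is supported in $\Gamma_h$, the result follows from \eqref{eq:gks}. In the general case, solve
$T_h^*v=h\,u+\one_{\Gamma_h}u$. By the case just treated and \eqref{eq:poincare2}, we have
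$\|v\|_h+|v|_{\Gamma_h^R} \le C\,(\|u\|_h+|u|_{\Gamma_h})$. The identity
$\|u\|_h^2+|u|^2_{\Gamma_h}=h^d\,\langle hF+G,v \rangle_{\ell^2}$ then bounds $\|u\|_h+|u|_{\Gamma_h}$ by the data, and we
conclude with \eqref{eq:energyh}.
\end{proof}

\subsection{Passing to the limit}

Let $\calH$ be the space of functions $Z$ on $\partial\Omega \times \RR$ such that each $\chi_R^\flat Z$ is a limit in $L^2$ of
functions $\Psi^\flat$, with $\Psi$ a test function. If $Z \in \calH$, then $Z(X,\cdot)$ is admissible for almost every $X$. For a
family of sequences $z^h$ and for $Z \in \calH$, we write $z^h \rightsquigarrow Z$ if $\limsup |z^h|_{\Gamma_h^R}<\infty$ for all
$R$ and
$$
h^d\sum_j \langle z_j^h,\Psi(hj,\omega_j) \rangle \longrightarrow \iint \langle Z,\Psi^\flat \rangle \dd y \dd S
$$
for every test function $\Psi$. This is a form of two-scale convergence in which the fast variable is the pattern. It has the
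following properties.
\begin{itemize}
\item Every family with $\limsup |z^h|_{\Gamma_h^R}<\infty$ for all $R$ has a convergent subsequence, the limit is unique in
$\calH$, and $\|\chi_R^\flat Z\|_{L^2} \le \liminf |z^h|_{\Gamma_h^R}$. Indeed, a diagonal argument makes the left hand side
converge for all $\Psi$. By Lemma \ref{lm:patterns} applied to $|\Psi|^2$, the limit is at most
$\liminf |z^h|_{\Gamma_h^R}\,\|\Psi^\flat\|_{L^2}$ when $\Psi=\chi_R\Psi$. We then use the Riesz representation theorem.

\item If $z^h \rightsquigarrow Z$ and $c$ is local, then
$c(hj,\omega_j)\,z^h_{j+\ell} \rightsquigarrow c^\flat(X,y)\,Z(X,y+\ell \cdot \nu)$. This follows by moving the product and the
shift onto $\Psi$, since $\omega_{j-\ell}=\omega_j+\ell$ and $\omega(X,y)+\ell=\omega(X,y-\ell \cdot \nu)$. Both operations
preserve $\calH$.
\end{itemize}

\begin{proposition}
\label{prop:limit}
Let $T_hu^h=hF^h+G^h$, where $F^h$ converges weakly to $F$ in $L^2$, and $G^h \rightsquigarrow G$ is supported in
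$\Gamma_h^R \cap \Omega_h$ for some $R \ge r$. Along a subsequence, $u^h$ converges weakly in $L^2$ to some
$u \in L^2(\Omega;\CC^N)$, and $u^h \rightsquigarrow U$. For almost every $X$, $U(X,\cdot)$ is a profile with source $G(X,\cdot)$.
Moreover
$$
\int_{\partial\Omega}\calE(U) \dd S<\infty \, ,\qquad L_\gamma u=\mathsf{p}F \ \text{ in } \Omega \, ,\qquad
A_\nu u=\Phi(U) \in L^2(\partial\Omega) \, .
$$
For $T_h^*$, the limits $(v,V)$ satisfy the same statements with $L_\gamma^*$ and $-A_\nu^*v=\Phi_*(V)$.
\end{proposition}

\begin{proof}
The limits exist by Lemma \ref{lm:energy} and \eqref{eq:poincare2}. We have $|hF^h|^2_{\Gamma_h^{R'}} \le h\,\|F^h\|_h^2 \to 0$
for every $R'$. The two properties above allow us to pass to the limit in the scheme, in the relation
$u_j^h=\one_{0 \in \omega_j}u_j^h$, and in the bound on $D_k^mu^h$. This proves the statements about $U$. It also shows that
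$g^h:=P_hu^h-hF^h \rightsquigarrow PU$.

Let $\varphi \in C_c^\infty(\RR^{1+d};\CC^M)$, sampled on the grid. Since $g^h$ is supported in $\Gamma_h^R$ and $\varphi\,\chi_R$
is a test function,
\begin{equation}
\label{eq:weak}
h^d\,\langle u^h,P_h^*\varphi \rangle_{\ell^2}=h^d\,\langle hF^h+g^h,\varphi \rangle_{\ell^2} \longrightarrow
\int_\Omega \langle F,\varphi \rangle+\int_{\partial\Omega}\Big\langle \int_\RR PU \dd y,\varphi \Big\rangle \dd S \, .
\end{equation}
We multiply by $h$ and use $P_h^*\varphi=\diag(0,D^*)\,\varphi+O(h)$. It follows that the last $M-N$ components of $u$ vanish. Next
let $\varphi$ take values in $\CC^N$. Then $h^{-1}P_h^*\varphi$ converges uniformly, and the first $N$ components of the limit are
$L_\gamma^*\varphi$. So \eqref{eq:weak} means that $L_\gamma(\one_\Omega u)=\mathsf{p}F+\Phi(U) \dd S$. Finally, for almost every $X$,
\begin{equation}
\label{eq:fluxbound}
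|\Phi(U)| \le C_R\,\big( \|U\|_{L^2(0,y_*)}+\|G\|_{L^2(\RR)} \big) \, ,
\end{equation}
so that $\Phi(U) \in L^2(\partial\Omega)$.
\end{proof}

\subsection{The Green formula in the domain}

We have only proved that $S$ is continuous, so the uniqueness theorems for smooth boundary conditions are not available. The next
lemma involves no boundary condition. Its proof uses the mollifiers of \cite{rauch} in case (a), and the argument of \cite{bardos}
in case (b). Parentheses denote the scalar product of $L^2(\Omega)$.

\begin{lemma}
\label{lm:greenOmega}
Let $u$, $v$, $L_\gamma u$, $L_\gamma^*v$ belong to $L^2(\Omega)$, and let $v$ have bounded support. Assume that the normal traces
$A_\nu u$, $A_\nu^*v$ belong to $L^2(\partial\Omega)$ and take values in the ranges of $A_\nu$, $A_\nu^*$. In case {\rm (b)}, assume
also that $|{\bf a}_i \cdot \nu|^{-1/2}(H_1A_\nu u)_i$ and $|{\bf a}_i \cdot \nu|^{-1/2}(H_2^*A_\nu^*v)_i$ belong to
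$L^2(\partial\Omega)$ for $i \le q$. Then
$$
(L_\gamma u,v)-(u,L_\gamma^*v)=-\int_{\partial\Omega}\langle A_\nu u,v \rangle \dd S \, .
$$
\end{lemma}

\begin{proof}
{\it Case} (a). By a partition of unity, we may assume that $u$ and $v$ are supported in a small ball. If the ball is contained in
$\Omega$, the result follows from Friedrichs' lemma. Otherwise we choose coordinates $(x',z)$ in which $\Omega=\{z>0\}$. Since the rank
is constant, multiplication on both sides by smooth invertible matrices brings the operator to the form
$$
\Pi\,\partial_z+\mathcal{W} \, ,\qquad \Pi:=\diag(I_\varrho,0) \, ,\qquad \mathcal{W}:=\sum_i C_i\,Z_i+C \, ,
$$
where the $Z_i$ are the fields $z\,\partial_z$ and $\partial_{x'_1},\dots,\partial_{x'_d}$. With $u$ extended by zero, we have
$\Pi\,\partial_zu+\mathcal{W}u=f+g(x')\,\delta_{z=0}$, where $f,g \in L^2$. Let
$$
J_\varepsilon u(x',z):=\int u(x'+\varepsilon\,\eta,\ee^{\varepsilon s}z)\,\rho(\eta,s) \dd\eta \dd s \, ,\qquad
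\rho \in C_c^\infty \, ,\quad \int\rho=1 \, .
$$
In the variables $(x',\log z)$, this is an ordinary mollifier and the $Z_i$ are constant fields. Hence $Z_iJ_\varepsilon u \in L^2$,
and $[\mathcal{W},J_\varepsilon]u \to 0$ in $L^2$ by Friedrichs' lemma. We have
$\partial_zJ_\varepsilon=(J_\varepsilon+\varepsilon J'_\varepsilon)\,\partial_z$, where $J'_\varepsilon$ has the kernel
$\rho\,(\ee^{\varepsilon s}-1)/\varepsilon$. Therefore
$$
(\Pi\,\partial_z+\mathcal{W})J_\varepsilon u=J_\varepsilon f+[\mathcal{W},J_\varepsilon]u
+\varepsilon J'_\varepsilon(f-\mathcal{W}u)+g_\varepsilon\,\delta_{z=0} \, ,
$$
where $g_\varepsilon$ is an ordinary mollification of $g$. The operators $\varepsilon J'_\varepsilon\mathcal{W}$ are uniformly bounded
on $L^2$ and tend to zero on smooth functions, hence they tend to zero strongly. Thus $J_\varepsilon u$, its image by the operator in
$\{z>0\}$, and its normal trace all converge in $L^2$. The same holds for $v$. Integration by parts is legitimate for
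$J_\varepsilon u$ and $J_\varepsilon v$, whose derivatives by $\Pi\,\partial_z$ and by the $Z_i$ belong to $L^2(\{z>0\})$. We conclude
by letting $\varepsilon \to 0$.

\smallskip
{\it Case} (b). Mollification in time commutes with $L_\gamma$ and converges in all the norms of the statement. So we may assume
$\partial_tu,\partial_tv \in L^2$, and only the spatial part of the operator matters. In terms of $H_2^{-1}u$ and $(H_1^*)^{-1}v$, it
splits into its diagonal blocks. The boundary is noncharacteristic for $L_{\rm e}$, and the previous argument applies to that block.

Consider a block ${\bf a} \cdot \nabla$ with ${\bf a} \neq 0$. By Sard's theorem, almost every line parallel to ${\bf a}$ meets
$\partial O$ transversally, hence in finitely many points. On almost every such line, both functions are $H^1$ on each segment
contained in $O$. Their values at the end points are the normal traces divided by ${\bf a} \cdot \nu$, as one sees by flattening the
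boundary near a transversal point. We integrate by parts on each segment, and then integrate over the lines and in time. By the area
formula, the end points contribute the boundary integral over $\{{\bf a} \cdot \nu \neq 0\}$. This integral converges absolutely by
the weighted assumption. The block contributes nothing to $\langle A_\nu u,v \rangle$ where ${\bf a} \cdot \nu=0$.
\end{proof}

\subsection{Uniqueness and strong convergence}

We now prove Theorem \ref{thm:main}. Lemma \ref{lm:patterns} gives $G^h \rightsquigarrow G^\flat$ and
$|G^h|_{\Gamma_h} \to \|G^\flat\|_{L^2}$. Let $(u,U)$ be a limit point given by Proposition \ref{prop:limit}. Then $u$ solves
\eqref{eq:residual}, and \eqref{eq:weighted} follows from Lemma \ref{lm:flux}. The estimate \eqref{eq:kreiss} follows from
\eqref{eq:gks}, \eqref{eq:fluxbound} and the lower semicontinuity of norms.

\smallskip
{\it A duality identity.} Let $(v,V)$ be a limit point for $T_h^*$ with limit data $(F',G')$. We apply Lemma \ref{lm:greenOmega} to $u$
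and $\varphi(X/n)\,v$, where $\varphi \in C_c^\infty$ equals $1$ near $0$. We rewrite the boundary term by means of \eqref{eq:green} and
let $n \to \infty$. This gives
\begin{equation}
\label{eq:duality}
(F,v)+\int_{\partial\Omega}\langle G^\flat,V \rangle \dd S=(u,F')+\int_{\partial\Omega}\langle U,G' \rangle \dd S \, .
\end{equation}

\smallskip
{\it Uniqueness.} Let $w$ be any solution to \eqref{eq:residual} with zero data. For almost every $X$, $A_\nu w(X)$ is the flux of a
profile with source $0$. Proposition \ref{prop:limit} provides an adjoint limit point $(v,V)$ with $F'=w$ and $G'=0$. By
\eqref{eq:green}, $\langle A_\nu w,v \rangle=0$ almost everywhere on $\partial\Omega$. Lemma \ref{lm:greenOmega}, with the same cut-off,
gives $(w,w)=0$. This completes the proof of (i).

The limit $u$ thus does not depend on the subsequence. Neither does $U$, by Proposition \ref{prop:BL}. Hence the whole family $u^h$
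converges weakly to $u$, and $u^h \rightsquigarrow U$.

\smallskip
{\it Strong convergence.} Fix $R \ge r$, and use the numerical solution itself as a source for the adjoint scheme:
$$
T_h^*v^h=h\,u^h+\one_{\Gamma_h^R}\,u^h \, .
$$
Proposition \ref{prop:limit} only requires weak convergence of the data. It applies with $F'=u$ and $G'=\chi_R^\flat U$, and yields a
limit point $(v,V)$. Now $F^h$ converges strongly and $G$ is a test function. Along the corresponding subsequence,
$$
\|u^h\|_h^2+|u^h|^2_{\Gamma_h^R}=h^d\,\langle hF^h+G^h,v^h \rangle_{\ell^2} \longrightarrow
(F,v)+\int_{\partial\Omega}\langle G^\flat,V \rangle \dd S=\|u\|_{L^2}^2+\|\chi_R^\flat U\|_{L^2}^2 \, ,
$$
where the last equality is \eqref{eq:duality}. This limit does not depend on the subsequence. Each of the two norms is lower
semicontinuous, so each one converges. Weak convergence together with convergence of the norm gives (ii). To get (iii), we expand the
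square and use Lemma \ref{lm:patterns}. \qed

\section{Examples and counterexample}
\label{sect4}

\subsection{Dirichlet boundary conditions}

Let $M=N$, and let $\calG(\theta')$ be the amplification matrix of a consistent explicit two-level scheme with constant coefficients.
We assume that it is contractive and dissipative:
\begin{equation}
\label{eq:contractive}
\|\calG(\theta')\| \le 1-c\,|\theta'|^{2m} \, ,\qquad \theta' \in [-\pi,\pi]^d \, .
\end{equation}
Following the method of lines used in \cite{bc}, we consider the symbol
\begin{equation}
\label{eq:multistep}
\calA(\theta)=z^{-s}\,\big( \alpha(z)\,I+\kappa\,\beta(z)\,(I-\calG(\theta')) \big) \, ,\qquad z=\ee^{i\theta_0} \, .
\end{equation}
Here $\alpha,\beta$ are the real polynomials of an explicit linear multistep method: $\deg\beta<\deg\alpha=s$, $\alpha(1)=0$ and
$\alpha'(1)=\beta(1)=1$. The other roots of $\alpha$ lie in the open unit disk. The parameter $\kappa>0$ multiplies the Courant number.
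The two-level scheme itself is $\alpha=z-1$, $\beta=\kappa=1$.

\begin{proposition}
\label{prop:dirichlet}
With Dirichlet conditions, Assumptions \ref{as:consistency}, \ref{as:dissipation} and \ref{as:stability} hold for the two-level scheme
on every domain $\Omega$. They hold for \eqref{eq:multistep} on every cylinder if $\kappa$ is smaller than a constant that depends only
on $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
Consistency is immediate. Set $\psi:=z^{-s}(\alpha+\kappa\beta)$ and $\tau:=\kappa\beta/(\alpha+\kappa\beta)$, so that
$\calA=\psi\,(I-\tau\,\calG)$. For the two-level scheme, $\psi=1$ and $\tau=1/z$. In the general case, $\alpha+\kappa\beta$ has all its
roots in the open unit disk if $\kappa$ is small. On the unit circle, $|\alpha|^2 \ge c\,\theta_0^2$ and
$\Re(\alpha\bar\beta)=O(\theta_0^2)$, so $|\tau| \le 1$ for small $\kappa$. Since $\tau(\infty)=0$, the Schwarz lemma gives
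$|\tau(z)| \le 1/|z|$ for $|z| \ge 1$.

Let $z=\ee^{\sigma+i\theta_0}$ with $0 \le \sigma \le 1$, and $\mathcal{N}:=I-\tau(z)\,\calG(\theta')$. By \eqref{eq:contractive},
$\Re\,\mathcal{N} \ge c\,(\sigma+|\theta'|^{2m})$. Since $\tau\calG$ is a contraction, we also have
$2\Re\,\mathcal{N} \ge \mathcal{N}^*\mathcal{N}$. The latter matrix is at least $c\,\theta_0^2$ when $|\theta_0|$ exceeds a large multiple
of $\sigma+|\theta'|$. Hence
$$
\Re\,\mathcal{N} \ge c\,\big( \sigma+|\theta|^{2m} \big) \, .
$$
For $\sigma=0$, this is Assumption \ref{as:dissipation} with $K=\bar\psi$ and $K'=\psi$. For $\sigma=\gamma h$ and $u$ supported in
$\Omega_h$, Plancherel's theorem and \eqref{eq:poincare2} give
$$
h^d\,\Re\,\langle \mathcal{N}u,u \rangle_{\ell^2} \ge c\,\big( \gamma\,\|u\|_h^2+|u|_{\Gamma_h}^2 \big) \, ,
$$
provided that $h \le 1/\gamma_0$ with $\gamma_0$ large. By the Lax-Milgram theorem, $\one_{\Omega_h}\mathcal{N}$ is invertible on
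$\ell^2(\Omega_h)$ with the estimate \eqref{eq:gks}. On a cylinder, the factor $\psi(\ee^{\sigma+i\theta_0})$ is a convolution in time.
It is invertible uniformly in $\sigma$, and it commutes with the restrictions to $\Omega_h$ and $\Gamma_h$. The result follows.
\end{proof}

For these schemes, Theorem \ref{thm:main} therefore needs no stability hypothesis. For the two-level scheme, we can also include initial
data and get convergence in the semigroup norm.

\begin{corollary}
\label{cor:semigroup}
Let $\Omega=\RR \times O$, and let \eqref{eq:contractive} and Assumptions \ref{as:geometry}, \ref{as:char} hold. Start the two-level scheme
with Dirichlet conditions from the cell averages of $u_0 \in L^2(O)$. Then the numerical solution converges in $L^2$, uniformly on bounded
time intervals. For $u_0 \in C_c^\infty(O)$, the limit solves $Lu=0$, $\Pi_+u=S\,\Pi_-u$, $u(0)=u_0$. For general $u_0$, it is obtained
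from these solutions by continuity in $L^2$.
\end{corollary}

\begin{proof}
Each time step is a contraction, so it is enough to consider $u_0 \in C_c^\infty(O)$. Let $u^n$ be the solution at time $nh$, and let
$\zeta \in C_c^\infty(\RR)$ satisfy $\zeta(0)=1$. The sequence $u^n-\zeta(nh)\,u^0$, extended by zero to $n<0$, solves \eqref{eq:scheme}
with $G=0$ and $F^h \to -\one_{t>0}\,L(\zeta u_0)$. It converges in $L^2_\gamma$ by Theorem \ref{thm:main}. Moreover
$\|u^{n+1}-u^n\|_{L^2} \le \|u^1-u^0\|_{L^2} \le C\,h$. This equicontinuity makes the convergence locally uniform in time.
\end{proof}

\subsection{An upwind scheme for acoustics}
\label{sub:acoustics}

We consider the system $\partial_tp+c\,\nabla \cdot v=0$, $\partial_tv+c\,\nabla p=0$ in a ball, with $d \ge 2$ and $0<c<1/d$. With
$u=(p,v)$, and with $j$ now a space index, the scheme is
$$
u_j^{n+1}=u_j^n-\frac12\sum_{k=1}^d A_k\,(u^n_{j+e_k}-u^n_{j-e_k})+\frac12\sum_{k=1}^d V_k\,(u^n_{j+e_k}-2\,u^n_j+u^n_{j-e_k}) \, .
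$$
The diagonal matrix $V_k$ acts as $c$ on $p$ and $v_k$, and as $\varepsilon c$ on the other components, with $0<\varepsilon \le 1$. This is
the upwind scheme with some viscosity added on the stationary waves. Its amplification matrix is the average over $k$ of normal matrices with
eigenvalues $1-dc\,(1-\ee^{\pm i\theta_k})$ and $1-\varepsilon dc\,(1-\cos\theta_k)$. Hence \eqref{eq:contractive} holds with $m=1$. The rank
of $A_\nu$ is $2$, and Corollary \ref{cor:semigroup} applies.

Setting the exterior values to zero in an upwind scheme is a standard way to impose the absorbing condition $p+v \cdot \nu=0$. Let us compute
the condition that is really imposed when $\nu=(e_1+\dots+e_q)/\sqrt q$, $1 \le q \le d$. The profile equation is then a three point recurrence
with matrices $A:=\sum_{k \le q}A_k$ and $V:=\sum_{k \le q}V_k$. In the coordinates $(p,v \cdot \nu)$, on the invariant plane where $v$ is
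parallel to $\nu$, they read
$$
A=c\,\sqrt q\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} ,\qquad
V=c\begin{pmatrix} q & 0 \\ 0 & 1+(q-1)\,\varepsilon \end{pmatrix} .
$$
Set $\mu:=(1+(q-1)\,\varepsilon)^{-1/2}$, $Z:=\mu\sqrt q$ and $u:=(1,-Z)$. Then $Au=-\mu\,Vu$. Therefore the sequence
$U_i:=\big(1-(\frac{1-\mu}{1+\mu})^i\big)\,u$, $i \ge 1$, is a profile with source $0$ and limit $u$. As $\EE_-$ has dimension $1$, the residual
boundary condition is
$$
v \cdot \nu+\sqrt{\frac{q}{1+(q-1)\,\varepsilon}}\ p=0 \, .
$$
It is the absorbing condition for $q=1$. For $q \ge 2$ and $\varepsilon<1$ it is not, and by the continuity of $S$ the same is true on an open
part of the sphere. The scheme thus converges to the solution of another problem than the intended one. At normal incidence, the reflection
coefficient has modulus $(Z-1)/(Z+1)$. For small $\varepsilon$, this is about $17\%$ if $q=2$ and $27\%$ if $q=3$, and it does not decrease when
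the mesh is refined.

\subsection{A smooth boundary for which convergence fails}
\label{sub:counter}

Some dissipation is needed for strong convergence. With Dirichlet conditions, the leap-frog scheme is strongly stable \cite{goldberg-tadmor},
but it turns an outgoing wave into an oscillating wave packet of comparable size, as illustrated in \cite{bc}. We now show that Assumption
\ref{as:geometry} is needed as well.

We take $d=1$, $r=2$ and the upwind scheme $u_j^n=(1-c)\,u_j^{n-1}+c\,u_{j-1}^{n-1}+G_j^n$, $0<c<1$, with Dirichlet conditions on
$\Omega=\{x>-\phi(t)\}$. We construct by induction mesh sizes $h_k \to 0$, with pairwise irrational ratios, and a function
$\phi=\sum_{k \ge 1}\phi_k$. Each $\phi_k$ is smooth, satisfies $0 \le \phi_k \le h_k$, and has $C^k$ norm at most $2^{-k-1}c$. The set
$I_k:=\{\phi_k>0\}$ is a finite union of intervals in $(1,2)$, of total length at most $2^{-k}/100$.

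At step $k$, we choose $h_k$ so small that $I_1 \cup \dots \cup I_{k-1}$ contains at most $1/(50\,h_k)$ points of $h_k\ZZ$. If $k$ is odd, we set
$\phi_k=0$. If $k$ is even, $I_k$ consists of short intervals around the points of $2h_k\ZZ \cap (1,2)$, which contain no other point of
$h_1\ZZ \cup \dots \cup h_k\ZZ$. The resulting boundary is smooth and noncharacteristic. By Proposition \ref{prop:dirichlet}, all assumptions
other than Assumption \ref{as:geometry} hold.

Let $\varphi \in C_c^\infty(\RR^2;[0,1])$ equal $1$ on $[0,3] \times [-2,2]$. We set $G(X,\omega):=\varphi(X)$ if $\omega$ contains $(0,0)$ and
$(0,-1)$ but neither $(0,-2)$ nor $(-1,-1)$. We set $G:=0$ otherwise. At each time level, this source acts on at most one cell, and only if
$\phi(nh)>0$. The numerical solution is nonnegative. Let $\mathfrak{m}_k$ be its mass $h\sum_ju_j^n$ for $h=h_k$ and $nh \in [3,4]$, where it no
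longer depends on $n$.

If $k$ is odd, then $\mathfrak{m}_k \le 1/50$. If $k$ is even, the source acts on the cell $j=1$ at every time $nh \in (1,2)$ with $n$ even such
that neither $nh$ nor $(n-1)h$ lies in $I_1 \cup \dots \cup I_{k-1}$. Mass that enters a cell $j \ge 1$ is never lost. Hence
$\mathfrak{m}_k \ge 1/2-1/25-O(h_k)$. The solutions are supported in a fixed bounded set for $t \le 4$, so $u^h$ does not converge, even in the
sense of distributions.

\end{document}
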